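# Inverse coefficient problems for a transport equation with zero initial data: global Hölder stability for Darcy flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transport equation $\partial_tu+(H(x)\cdot\nabla u)=0$ with zero initial value in a bounded domain $\Omega\subset\mathbb R^n$, $n\ge2$, when $H$ is a steady Darcy flow driven through an arbitrarily small subboundary $\Gamma$. The unknowns are the matrix-valued permeability and the porosity, which are smooth and known near $\partial\Omega$. We prove that the values of $u$ on $\Gamma$, for boundary fluxes in one finite-dimensional space and over a finite time interval, determine both coefficients in all of $\Omega$ up to a change of variables. The determination is conditionally Hölder stable with every exponent less than one. No smallness, convexity or non-trapping condition is imposed. The proofs rest on the delay of streamlines near stagnation points and on an elliptic estimate for linearized travel times.

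## 1. Introduction and main results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth bounded domain with outward unit normal $\nu$. Let $\Gamma\subset\partial\Omega$ be non-empty and relatively open, and set
$$X=\Big\{f\in C^\infty(\partial\Omega);\ f=0\text{ outside }\Gamma,\ \int_{\partial\Omega}f\,dS=0\Big\}.$$
A *medium* is a pair $m=(\gamma,\phi)$, smooth on $\overline\Omega$, where $\gamma$ is a positive definite symmetric matrix and $\phi>0$. Each $f\in X$ generates a velocity field
$$H_f=\phi^{-1}\gamma\nabla p_f,\qquad \operatorname{div}(\gamma\nabla p_f)=0\ \text{ in }\Omega,\qquad(\gamma\nabla p_f\cdot\nu)=f\ \text{ on }\partial\Omega.\tag{1.1}$$
Additive constants in $p_f$ are ignored throughout. Let $u=u(m,f)$ be the solution, defined along characteristics, of
$$\partial_tu+(H_f(x)\cdot\nabla u)=0\quad\text{in }\Omega\times(0,\infty),\tag{1.2}$$
$$u(\cdot,0)=0\ \text{ in }\Omega,\qquad u=1\ \text{ on }\{f<0\}\times(0,\infty).\tag{1.3}$$

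**Inverse coefficient problem.** Determine $m$, and hence all the fields $H_f$, from the values of $u(m,f)$ on the outflow sets $\{f>0\}\subset\Gamma$.

Here (1.1) is Darcy's law with permeability $\gamma$, porosity $\phi$ and pressure $-p_f$, and $u$ is the concentration of a tracer added to the injected fluid. One records when the tracer arrives at each outflow point. Nothing is prepared or observed inside $\Omega$, and no pressure is measured. In hydrology this experiment is called tracer tomography.

There is one evident obstruction. If $F$ is a diffeomorphism of $\overline\Omega$ fixing $\partial\Omega$ pointwise, then
$$F^*m=|\det\nabla F|\,\big((\nabla F)^{-1}(\gamma\circ F)(\nabla F)^{-T},\ \phi\circ F\big)$$
has the potentials $p_f\circ F$, and so it has the same data as $m$.

We fix a medium $m_0$ and a smooth domain $D\Subset\Omega$ such that $\Omega\setminus\overline D$ is connected. For constants $\delta_0>0$ and $M_0,M_1,\dots$, we define
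$$\mathcal M=\{m;\ m=m_0\text{ in }\overline\Omega\setminus D\},$$
$$\mathcal A=\{m\in\mathcal M;\ \gamma\ge\delta_0I,\ \phi\ge\delta_0,\ \|m\|_{C^l(\overline\Omega)}\le M_l\text{ for all }l\}.$$

**Theorem 1 (global uniqueness).** *Let $m,m'\in\mathcal M$. Assume that $u(m,f)=u(m',f)$ almost everywhere on $\{f>0\}\times(0,\infty)$ for every $f\in X$. Then $F^*m'=m$ for a diffeomorphism $F$ of $\overline\Omega$ which is the identity outside $D$.*

Our main result shows that much less data suffice, and that they determine the medium stably. For a subspace $V\subset X$ and $T>0$, we set
$$d_{V,T}(m,m')=\sup_{f\in V,\ \|f\|_{L^2}\le1}\|u(m,f)-u(m',f)\|_{L^1(\{f>0\}\times(0,T))}.$$

**Theorem 2 (global stability).** *There exist a finite-dimensional subspace $V\subset X$ and $T>0$, depending only on $\Omega$, $\Gamma$ and $\mathcal A$, with the following property. For every $l\in\mathbb N$ and $\theta\in(0,1)$ there is $C>0$ such that any $m,m'\in\mathcal A$ satisfy*
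$$\|F^*m'-m\|_{C^l(\overline\Omega)}\le C\,d_{V,T}(m,m')^\theta\tag{1.4}$$
*with some diffeomorphism $F$ of $\overline\Omega$ fixing $\partial\Omega$ pointwise.*

**Corollary (scalar permeability).** *We can choose $V$ and $T$ so that (1.4) holds with $F=\mathrm{id}$ whenever $\gamma$ and $\gamma'$ are scalar. In that case, for all $f\in X$,*
$$\|H_f-H'_f\|_{C^l(\overline\Omega)}\le C\,d_{V,T}(m,m')^\theta\,\|f\|_{C^{l+1}(\partial\Omega)}.$$

Here and below, primes indicate objects belonging to $m'$. A single flow does not suffice, even for scalar $\gamma$.

**Example.** Fix $f$, take a small $\chi\in C_0^\infty(D)$, and put $\gamma'=\gamma$ and $\phi'=\phi\,(1+(H_f\cdot\nabla\chi))$. The two media have the same streamlines for this $f$, and $dt'=dt+d\chi$ along them. Hence all their arrival times agree.

Inverse problems for (1.2) have mainly been studied by the method of Bukhgeim and Klibanov [4]; see Gaitan and Ouzzane [11] and Gölgeleyen and Yamamoto [12]. Cannarsa, Floridia, Gölgeleyen and Yamamoto [5] determined $H$ near an outflow subboundary with Hölder stability. Floridia and Takase [9] obtained global Lipschitz stability when every streamline has finite length and the whole outflow boundary is observed. Further classes of fields admitting a Carleman estimate were found in [6].

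These results on the principal part allow general fields and use finitely many experiments. However, they need known initial values satisfying a condition such as $\det(\nabla a_1,\dots,\nabla a_n)\ne0$ inside the unknown region, and they exclude zeros of $H$. Without such initial values, a general field cannot be distinguished from its images under interior diffeomorphisms. We therefore use the law (1.1) which governs the flow, and the zeros of $H$ become our main tool.

Tracer tomography has been developed numerically and experimentally; see Vasco and Datta-Gupta [22] and Brauchler et al. [3]. The linearization of travel times is studied in [14]. We know of no earlier global uniqueness or stability theorem for it.

Measuring pressures instead of arrival times leads to Calderón's problem. For $n\ge3$, uniqueness for scalar $\gamma$ is due to Sylvester and Uhlmann [21], and the smooth anisotropic case is settled in the recent preprints [19], [7]. These results use infinite-dimensional families of boundary values and give no information on $\phi$. Stability is logarithmic (see Alessandrini and Kim [1] for local data), and this is optimal under $C^l$ bounds by Mandache [18]. After the first step of Section 3, the part of Theorem 1 concerning $\gamma$ could be deduced from uniqueness in Calderón's problem. Our proof does not use it.

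Compared with these works, Theorem 2 combines:

- zero initial value, with inputs and observations on an arbitrary subboundary;
- global determination of a matrix coefficient and a scalar coefficient, with no geometric assumption;
- a finite-dimensional family of flows and a finite time;
- Hölder stability with exponent arbitrarily close to one.

Several tools are borrowed. Runge approximation is due to Lax [16] and Malgrange [17]. Identifying points through solutions is in the spirit of the Poisson embedding of Lassas, Liimatainen and Salo [15], and recovering an operator from its solutions is as in Bal and Uhlmann [2]. Our gauge is that of Croke, Dairbekov and Sharafutdinov [8]. The passage from an elliptic linearization to nonlinear stability follows Stefanov and Uhlmann [20]; see also [10]. We use freely elliptic regularity, unique continuation, the pseudodifferential calculus, and the smooth dependence of local invariant manifolds on parameters [13].

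Section 2 contains the key lemmas, and Section 3 proves Theorem 1. Section 4 treats the linearized problem. Section 5 proves Theorem 2 and the Corollary, and Section 6 contains closing remarks.

## 2. Key lemmas

We use the Riemannian metric $g=\phi\gamma^{-1}$. The symbols $\operatorname{grad}$, $\operatorname{Hess}$, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to $g$, while $\nabla$ denotes Euclidean derivatives. Vector fields act on functions as derivations. Then $H_f=\operatorname{grad}p_f$ and $Lp_f=0$, where
$$L=\phi^{-1}\operatorname{div}(\gamma\nabla\,\cdot\,)$$
is the sum of $\Delta_g$ and a vector field. The flow of $H_f$ is denoted by $\Phi_f^t$.

If $f(y)<0$, let $\tau_f(y)\in(0,\infty]$ be the first time at which the streamline from $y$ returns to $\partial\Omega$. We call $(f,y)$ *regular* if this time is finite and the return is transversal. This is an open condition in $(m,f,y)$, and $\tau$ is smooth where it holds.

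For each $f$, almost every $y\in\{f<0\}$ is regular. Indeed, the map $(y,t)\mapsto\Phi_f^ty$ is injective for $0<t<\tau_f(y)$ and carries $|f|\,dS\,dt$ to $\phi\,dx$. Thus $\tau_f<\infty$ almost everywhere. Points with a tangential return are critical values of local projections of $\partial\Omega$ along streamlines, so they form a null set by Sard's theorem. The same facts hold for travel times through $D$.

Since $H_{-f}=-H_f$, at almost every outflow point $y$ the function $u(y,\cdot)$ is the indicator of $\{t>\tau_{-f}(y)\}$. Therefore
$$d_{V,T}(m,m')=\sup_{f\in V,\ \|f\|_{L^2}\le1}\int_{\{f<0\}}|\min(\tau_f,T)-\min(\tau_f',T)|\,dS.\tag{2.1}$$
The assumption of Theorem 1 means that $\tau_f(y)=\tau_f'(y)$ for every pair which is regular for both media.

Push a small piece of $\Gamma$ outwards to obtain a smooth domain $\widetilde\Omega\supset\Omega$, and extend $m_0$ to its closure. Put $\Gamma_0=\partial\Omega\cap\widetilde\Omega\subset\Gamma$. Let $\mathcal P$ be the space of solutions of $Lp=0$ which are smooth on the closure of $\widetilde\Omega$ and have zero flux on $\partial\widetilde\Omega\cap\partial\Omega$. Each of them restricts to some $p_f$.

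We need the usual duality statement:

**(R)** *Let $S\subset\widetilde\Omega$ be compact, with $\widetilde\Omega\setminus S$ connected. If a distribution $\Theta$ supported in $S$ annihilates $\mathcal P$, then $\Theta=\operatorname{div}(\gamma\nabla v)$ with $\operatorname{supp}v\subset S$.*

Indeed, since $\Theta(1)=0$, we can solve this equation with zero flux on $\partial\widetilde\Omega$. Green's formula shows that $v$ is constant on $\partial\widetilde\Omega\setminus\partial\Omega$. After subtracting the constant, unique continuation gives $v=0$ outside $S$. By (R) and the Hahn–Banach theorem, every solution near $S$ is a limit of elements of $\mathcal P$ in $C^\infty(\operatorname{int}S)$.

We write $O(\varepsilon^\infty)$ for functions which are $O(\varepsilon^N)$ in $C^l$ for all $l$ and $N$.

**Lemma 1.** *Let $S\subset\widetilde\Omega$ be one of the following: a finite set; an embedded arc, smooth except possibly for one right-angled corner; or $\overline D$ with finitely many disjoint smooth arcs, each attached transversally at one end. Let $p$ be smooth, and let $Lp$ vanish to infinite order on $S$.*

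*Then for small $\varepsilon>0$ there are $f_\varepsilon\in X$ and a smooth function $p_\varepsilon=p+O(\varepsilon^\infty)$ such that*
$$p_\varepsilon=p_{f_\varepsilon}\quad\text{on }\overline\Omega\cap\{\operatorname{dist}(\cdot,S)<\varepsilon\}.$$
*We can also require that $p_\varepsilon$ and $p$ agree to a given finite order at finitely many given points of $S$.*

**Proof.** Let $N_\varepsilon$ be the $\varepsilon$-neighbourhood of $S$. For these sets there are a constant $c$ and compact sets $S_\varepsilon$ with connected complement such that $N_{3\varepsilon}\subset S_\varepsilon\subset N_{c\varepsilon}$. Take a cut-off $\chi_\varepsilon$ at scale $\varepsilon$, equal to one on $N_{2c\varepsilon}$ and supported in $N_{3c\varepsilon}$.

The solution of $Lr=\chi_\varepsilon Lp$ with zero Dirichlet data is $O(\varepsilon^\infty)$, and $p-r$ solves the equation near $S_\varepsilon$. Hence some $P_\varepsilon\in\mathcal P$ satisfies $P_\varepsilon-p=O(\varepsilon^\infty)$ on $N_{2\varepsilon}$.

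The jets of elements of $\mathcal P$ at the given points form a finite-dimensional space, which therefore contains the jet of $p$. An $O(\varepsilon^\infty)$ correction in $\mathcal P$ makes the jets agree. Finally we glue $P_\varepsilon$ to $p$ by a cut-off in $N_{2\varepsilon}\setminus N_\varepsilon$. ∎

By Gronwall's inequality, a compact trajectory segment of $\operatorname{grad}p$ in $S$ is followed within $O(\varepsilon^\infty)$ by a trajectory of $\operatorname{grad}p_\varepsilon$. Inside $\Omega$, the latter is a streamline of $H_{f_\varepsilon}$.

At a zero of $H_f$, the matrix $\nabla H_f$ is $g$-symmetric and trace-free. A *saddle* is a non-degenerate zero with exactly one positive eigenvalue. We denote this eigenvalue by $\lambda$ and a corresponding unit eigenvector by $e$. The unstable manifold of a saddle has two branches.

A saddle in $D$ is *visible* if some streamline converging to it, followed backwards, and one unstable branch, followed forwards, both reach $\partial D$ and $\partial\Omega$ and are transversal at their first contact with each. A visible saddle persists under small changes of $f$ and $m$.

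**Lemma 2.**

*(i) At $x\in\Omega\cup\Gamma_0$, every 2-jet satisfying $Lp(x)=0$ is the 2-jet of some $p_f$. Every homogeneous polynomial which is harmonic for $g(x)$ is the leading Taylor term of some $p_f$. Such data can be prescribed at two points simultaneously.*

*(ii) Let $\Sigma\subset\widetilde\Omega$ be a smooth embedded arc with unit tangent $e$, and let $v>0$ be smooth on $\Sigma$. There is a smooth $p$ such that, along $\Sigma$, the function $Lp$ vanishes to infinite order, $\operatorname{grad}p=ve$, and $\operatorname{Hess}p$ restricted to $e^\perp$ is a multiple of the metric.*

*(iii) Every $x\in D$ is a visible saddle of some $H_f$.*

**Proof.** The Laplacian maps homogeneous polynomials of degree $j+2$ onto those of degree $j$. Thus the data in (i) extend to formal solutions, and (i) follows from Borel's lemma and Lemma 1.

For (ii), use Fermi coordinates $(s,\omega)\in\mathbb R\times\mathbb R^{n-1}$. Start from $\int v\,ds$, and add $a(s)|\omega|^2/2$ to make $Lp$ vanish on $\Sigma$. Remove the remaining errors degree by degree in $\omega$, and sum by Borel's lemma.

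We can also start from any function with gradient $ve$ on $\Sigma$. No correction is made near the part of $\Sigma$ where that function already solves the equation. Consequently, a piece of streamline of a given solution can be continued along any embedded arc, with any positive speed.

For (iii), use (i) to obtain a saddle at $x$ whose smallest eigenvalue is simple. Its strong stable and unstable manifolds are smooth curves, orthogonal at $x$. Continue one half of each to disjoint arcs crossing $\partial D$ and $\Gamma_0$ once, transversally. Apply Lemma 1 to their union, keeping the 2-jet at $x$. The two invariant curves move by $O(\varepsilon^\infty)$, which proves (iii). ∎

We will use (i) for the real and imaginary parts of $(\zeta\cdot x)^j$, where $\zeta$ is a complex null covector and $x$ is measured from the base point. These powers span the harmonic polynomials of degree $j$. In orthonormal coordinates with $e=e_1$, the polynomials $(x_1+ix_k)^3$ show that
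$$\nabla^3P(e,e,\cdot)\ \text{ ranges over all covectors as $P$ ranges over harmonic cubics.}\tag{2.2}$$

**Lemma 3.** *Let $x(t)$ be a non-constant trajectory of $H_f$ in $\Omega$, either on a compact time interval or connecting two non-degenerate zeros in $\Omega$. Let $\eta(t)\not\equiv0$ be a continuous integrable covector along it. Then $\int\eta(t)\cdot H_k(x(t))\,dt\ne0$ for some $k\in X$.*

**Proof.** Since $p_f$ increases along the trajectory, its closure $S$ is a simple arc. It has finite length and does not separate $\widetilde\Omega$. Put $\Theta(p)=\int\eta\cdot\operatorname{grad}p\,dt$.

If the assertion fails, then (R) gives $\Theta=\operatorname{div}(\gamma\nabla v)$ with $v$ supported in the null set $S$. Since $\Theta$ is the divergence of a finite measure, a parametrix shows that $v\in L^1_{\rm loc}$. Thus $v=0$ and $\Theta=0$.

Test functions vanishing on $S$ show that $\eta$ is dual to $a(t)x'(t)$ for a scalar $a$. Test functions supported near interior points of the arc show that $a$ is constant. A test function separating the endpoints then gives $a=0$, a contradiction. ∎

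The next lemma shows that travel times detect the eigenvalue $\lambda$.

**Lemma 4.** *Let $G$ be $D$ or $\Omega$. Suppose that the streamline from $y_0\in\partial G$ enters transversally, stays in $\overline G$ and converges to a saddle $z\in G$. The local sheet of the stable manifold through $y_0$ meets $\partial G$ in a hypersurface $W$ of $\partial G$ (a point if $n=2$). Each side of $W$ corresponds to one unstable branch.*

*(i) Let $y\to y_0$ on a side whose branch leaves $\overline G$, and suppose that the travel time of $y$ through $G$ tends to infinity. Then this time equals*
$$\lambda^{-1}\log\big(1/\operatorname{dist}(y,W)\big)+O(1).$$

*(ii) Let $z$ be visible, and let the medium depend smoothly on a parameter $s$. If $\partial_s\tau_f(y)=0$ at $s=0$ for all regular $y$, then $\partial_s\lambda=0$ at $s=0$.*

**Proof.** Choose coordinates $(\rho,\omega)\in\mathbb R\times\mathbb R^{n-1}$ at the saddle, depending smoothly on $s$, which straighten the stable and unstable manifolds. In a small box $|\rho|,|\omega|\le\rho_1$, the flow is
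$$d\rho/dt=a\rho,\qquad d\omega/dt=B\omega,$$
where $a$ and $B$ are smooth, $a=\lambda$ at the origin, and $B$ is negative definite.

Fix a time at which the streamline from $y_0$ is inside the box, on $\{\rho=0\}$. Let $(\rho_0,\omega_0)$ be the position at that time of the streamline from $y$. Then $W=\{\rho_0=0\}$, and $d_y\rho_0\ne0$ by transversality.

Take $\rho_0>0$, and use $r=\log\rho\in[r_0,r_1]$ as the independent variable. The equation $d\omega/dr=a^{-1}B\omega$ and its variational equation are uniformly contracting. Hence $\omega$ and its first derivatives in $(r_0,\omega_0,s)$ are $O(e^{-c(r-r_0)})$, with an additional factor $|\omega_0|$ for the $r_0$-derivative.

Both $1/a-1/\lambda$ and its partial $s$-derivative are $O(e^r+|\omega|)$. Thus the passage time $\mathcal T=\int_{r_0}^{r_1}dr/a$ satisfies
$$\mathcal T=\frac{r_1-r_0}{\lambda}+O(1),\qquad\partial_s\mathcal T=(r_1-r_0)\,\partial_s\frac1\lambda+O(1),$$
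$$\partial_{r_0}\mathcal T=-\frac1\lambda+O(\rho_1),\qquad\partial_{\omega_0}\mathcal T=O(1).$$
The exit point from the box tends to the unstable branch, so the remaining travel time is bounded. This proves (i).

For a visible saddle, take the streamline and the branch in the definition. The nearby points $y$ on the corresponding side are regular, and the remaining time is smooth in $s$ and in the exit point from the box. Therefore
$$\partial_s\tau_f(y)=\Big(-\frac1\lambda+O(\rho_1)+o(1)\Big)\frac{\partial_s\rho_0}{\rho_0}+\log\frac1{\rho_0}\ \partial_s\frac1\lambda+O(1).$$
Suppose the left side vanishes. Multiplying by $\rho_0$ and approaching $W$ gives $\partial_s\rho_0=0$ on $W$. Then $\partial_s\rho_0/\rho_0$ is bounded, so the coefficient of the logarithm vanishes. ∎

**Lemma 5.** *Let $B$ be a smooth matrix with compact support in $\Omega$. If the 1-form $B\,dp_f$ is closed for every $f\in X$, then $B=0$.*

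**Proof.** Fix a point and an orthonormal frame there. By Lemma 2(i), applied with $dp_f=0$ at that point, $BS$ is symmetric for every trace-free symmetric matrix $S$.

If $n\ge3$, diagonal matrices $S$ show that $B$ is diagonal in every orthonormal frame. Thus $B=aI$. Then $da\wedge dp_f=0$ for all $f$, so $a$ is constant and hence zero.

If $n=2$, the condition says that $B$ is a combination of the identity and the Hodge star. Thus $B\nabla p=a\nabla p+bR\gamma\nabla p$, where $R$ is the rotation by $\pi/2$. Closedness and (1.1) give $R\nabla a+\gamma\nabla b=0$. Hence $\operatorname{div}(\gamma\nabla b)=0$. Compact support gives $b=0$, and then $a=0$. ∎

## 3. Proof of Theorem 1

We divide the argument into six steps.

**First Step: The flows agree outside $D$.**

Let $\varrho$ be a defining function of $\partial\Omega$, positive in $\Omega$. Then $H_f\varrho=-cf$ on $\partial\Omega$, with the same $c>0$ for both media. Extending the fields smoothly, we have
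$$\varrho(\Phi_f^ty)=-t\,c(y)f(y)+t^2R(t,y),\qquad y\in\partial\Omega,$$
with $R$ smooth. Let $y_0\in\Gamma_0$ and $f(y_0)=0$. Then $H_f(y_0)$ is tangential, and $2R(0,y_0)=-c(y_0)(H_ff)(y_0)$.

Suppose $(H_ff)(y_0)>0$. The inflow points $y$ near $y_0$ are regular, $\tau_f(y)\to0$ as $y\to y_0$, and
$$\tau_f(y)\,R(\tau_f(y),y)=c(y)f(y).\tag{3.1}$$
For almost all such $y$, the same identity holds with $R'$ in place of $R$. Hence $R(0,y_0)=R'(0,y_0)$, that is,
$$df(y_0)\cdot Ef=0,\qquad\text{where }Ef=H_f(y_0)-H'_f(y_0).\tag{3.2}$$

The condition $(H_ff)(y_0)>0$ defines an open subset of the hyperplane $\{f\in X;\ f(y_0)=0\}$. This subset is non-empty, because Lemma 2(i) allows us to prescribe $H_f(y_0)$ tangential and $\operatorname{Hess}p_f(H_f,\operatorname{grad}\varrho)$ arbitrarily. Since (3.2) is quadratic in $f$, it holds on the whole hyperplane.

The vector $Ef$ is tangential for every $f$. Near $\partial\Omega$, the difference $p_f-p'_f$ solves a homogeneous equation with zero flux, so $|Ef|\le C\|f\|_{L^2}$. Every $f\in X$ is an $L^2$-limit of elements of $X$ which vanish at $y_0$ and have any prescribed differential there. Thus (3.2) gives $E=0$.

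Since $y_0\in\Gamma_0$ is arbitrary, unique continuation yields
$$p_f=p'_f\quad\text{in }\overline\Omega\setminus D\quad\text{for all }f\in X.\tag{3.3}$$

**Second Step: The travel times through $D$ agree.**

Let $y\in\partial D$ be an entry point which is regular in $D$ for both $H_f$ and $H'_f$. Denote the travel times through $D$ by $\sigma,\sigma'$ and the exit points by $y_1,y_1'$.

Continue the streamlines outside $D$, backwards from $y$ and forwards from $y_1$ and $y_1'$, along disjoint arcs in $\widetilde\Omega\setminus D$. Each arc is to cross $\partial\Omega$ once, transversally, in $\Gamma_0$. If $y_1=y_1'$, we use one outgoing arc. Otherwise we choose the speeds so that both outgoing arcs take the same time to reach $\Gamma_0$.

Extend $p_f$ from a neighbourhood of $\overline D$ along these arcs, as in the proof of Lemma 2, and apply Lemma 1 for the medium $m$. On $\overline D$ we have $p_{f_\varepsilon}-p_f=O(\varepsilon^\infty)$. By (3.3) and the Dirichlet problem in $D$, we also have $p'_{f_\varepsilon}-p'_f=O(\varepsilon^\infty)$ there.

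Thus the point of $\Gamma_0$ on the incoming arc is regular for $f_\varepsilon$ in both media. The difference of its two travel times tends to $\sigma-\sigma'$. Hence $\sigma=\sigma'$.

**Third Step: Generic fluxes.**

Call $f$ *generic* if $H'_f$ has no zero on $\partial D$, all its zeros in $D$ are non-degenerate, and both unstable branches of each saddle in $D$ leave $\overline D$. These conditions are open. We show that they are dense.

By Lemma 2(i) and compactness, there is a finite-dimensional subspace of $X$ on which $k\mapsto H'_k(x)$ is onto for every $x\in\overline D$. Parametric transversality gives density of the first two conditions. Near a flux satisfying them, the finitely many zeros depend smoothly on $f$.

For the last condition we use a Melnikov argument. Suppose that one branch stays in $\overline D$ for all $f$ in an open set. It converges to another zero, since $H'_f$ is a gradient field. By Baire's theorem, on a smaller open set it reaches the local stable manifold of a fixed zero at a fixed time.

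The connecting trajectory $x(t)$ then depends smoothly on $f$. Its derivative $J(t)$ in any direction $k\in X$ is bounded on $\mathbb R$ and solves
$$dJ/dt=(\nabla H'_f)J+H'_k.$$
The stable manifold of the limiting zero has positive codimension, since $\nabla H'_f$ is trace-free there. Let $\eta\ne0$ solve the adjoint homogeneous equation and annihilate the tangent spaces of that manifold. Then $\eta$ decays exponentially as $t\to+\infty$. It also annihilates $dx/dt$, which spans the tangent space of the one-dimensional unstable manifold. Hence it decays exponentially as $t\to-\infty$ as well. Consequently
$$\int_{\mathbb R}\eta\cdot H'_k\,dt=[\eta\cdot J]_{-\infty}^{\infty}=0\quad\text{for all }k\in X,$$
contrary to Lemma 3.

**Fourth Step: Matching the eigenvalues.**

Fix $x\in D$. By Lemma 2(iii), there is an open set of fluxes $f$ for which $H_f$ has a visible saddle $z(f)$, as close to $x$ as we wish. Denote its positive eigenvalue by $\lambda(f)$. Take a generic $f$ in this set, and let $W\subset\partial D$ be as in Lemma 4.

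Every point of $W$ is a limit of points which are regular in $D$ for both media and satisfy $\sigma'=\sigma\to\infty$. Its $H'_f$-trajectory therefore stays in $\overline D$ and converges to a zero. By Baire's theorem, a non-empty open part of $W$ reaches the local stable manifold of one zero $z'$ at one fixed time.

This manifold has dimension at least $n-1$. Since $\nabla H'_f(z')$ is trace-free, $z'$ is a saddle. The hypersurfaces given by Lemma 4 for the two media then coincide locally, and Lemma 4(i) gives $\lambda=\lambda'$.

Near a generic flux, $H'_f$ has finitely many saddles in $D$. Hence on a non-empty open set of fluxes there is a smoothly varying saddle $z'(f)$ with
$$\lambda(f)=\lambda'(f).\tag{3.4}$$

**Fifth Step: Recovering first derivatives at a point.**

For $x\in\Omega$, consider the $n$-dimensional space of linear functionals on $X$ given by
$$\Pi_x=\{k\mapsto(a\cdot\nabla p_k(x));\ a\in\mathbb R^n\},$$
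and define $\Pi'_x$ likewise. We show that (3.4) implies
$$\Pi_{z(f)}=\Pi'_{z'(f)}.\tag{3.5}$$

Write $z=z(f)$. Differentiating the simple eigenvalue in a direction $k\in X$ gives
$$d\lambda(f)k=\operatorname{Hess}p_k(e,e)+(\nabla^g_{z_k}\operatorname{Hess}p_f)(e,e),\qquad z_k=-(\nabla H_f(z))^{-1}H_k(z),\tag{3.6}$$
where $\nabla^g$ is the covariant derivative.

Choose $w\in X$ such that the leading term of $p_w$ at $z$ is a harmonic cubic $P$, and set $f_t=f+tw$. This changes neither $z$ nor $\nabla H_f(z)$. Thus
$$d\lambda(f_t)k=d\lambda(f)k+t\,\ell_P(k),\qquad\ell_P(k)=\nabla^3P(e,e,z_k).$$
By (2.2), the functionals $\ell_P$ fill $\Pi_z$.

For the second medium, (3.6) has the form
$$d\lambda'(f_t)k=(Q_tp'_k)(z'_t),\qquad Q_t=(e'_t\cdot\nabla)^2+(a_t\cdot\nabla),$$
where $z'_t=z'(f_t)$, $e'_t$ and $a_t$ are smooth in $t$ and independent of $k$. By (3.4), this expression is affine for small $t$.

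Its second $t$-derivative is a fourth order operator at $z'_t$ which annihilates every $p'_k$. Testing with the leading terms $(\zeta\cdot x)^4$ gives
$$(\zeta\cdot e'_t)^2(\zeta\cdot\partial_tz'_t)^2=0\quad\text{for every $g'$-null covector }\zeta.$$
Every real covector is the real part of a null covector. Hence $\partial_tz'_t=0$.

Now $\partial_t^2Q_t$ annihilates every $p'_k$ at the fixed point $z'$. Testing with harmonic quadratics shows that $\partial_t^2(e'_t\otimes e'_t)$ is orthogonal to all trace-free symmetric matrices. It is itself trace-free, so it vanishes. Thus $e'_t\otimes e'_t$ is affine in $t$ and has constant norm, and therefore it is constant.

It follows that $\ell_P(k)=(\partial_ta_t\cdot\nabla p'_k(z'))$. Hence $\Pi_z\subset\Pi'_{z'}$, and equality of dimensions proves (3.5).

**Sixth Step: Construction of $F$.**

Take a smooth domain $D_1$ with $D\Subset D_1\Subset\Omega$. By Lemma 2(i), for $x\ne y$ there is $k$ with $dp_k(x)=0$ and $dp_k(y)\ne0$. For each vector $a\ne0$, there is $k$ with $dp_k(x)=0$ and $\operatorname{Hess}p_k(a,\cdot)\ne0$ at $x$.

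By compactness, there is a finite-dimensional $V_0\subset X$ such that $x\mapsto\Pi_x|_{V_0}$ and $x\mapsto\Pi'_x|_{V_0}$ embed $\overline{D_1}$ into the Grassmannian of $n$-planes in $V_0^*$. The two embeddings agree outside $D$ by (3.3).

The points $z(f)$ in (3.5) are dense in $D$, so the first image is contained in the second. By symmetry the images coincide. We obtain a diffeomorphism $F$, equal to the identity outside $D$, with $\Pi_x|_{V_0}=\Pi'_{F(x)}|_{V_0}$. By injectivity, $F$ does not change when $V_0$ is enlarged. Thus $\Pi_x=\Pi'_{F(x)}$.

Replace $m'$ by $F^*m'$. Then $\Pi_x=\Pi'_x$ for all $x$. Hence $d(p'_f-p_f)=B\,dp_f$, where $B$ is a smooth matrix independent of $f$ and supported in $\overline D$. Lemma 5 gives $p'_f=p_f$.

By Lemma 2(i), the operators $\operatorname{div}\gamma'\nabla$ and $\operatorname{div}\gamma\nabla$ are now proportional at each point. The second order terms give $\gamma'=c\gamma$, and the first order terms give $\nabla c=0$. Since $c=1$ outside $D$, we have $\gamma'=\gamma$.

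Finally, apply (3.4) and (3.5) to the new pair. We get $z'=z$ and $\lambda=\lambda'=\lambda\phi(z)/\phi'(z)$ for a dense set of points $z\in D$. Hence $\phi'=\phi$, and Theorem 1 is proved. ∎

## 4. The linearized problem and a key estimate

We now describe a medium by $(A,\log\phi)$, where $A=\gamma/\phi=g^{-1}$. For a smooth perturbation $\mu=(h,\psi)$, a dot denotes the derivative at $s=0$ along $(A+sh,\log\phi+s\psi)$. With $q_f=\dot p_f$, we have
$$\dot H_f=h\nabla p_f+\operatorname{grad}q_f,\qquad Lq_f=-\phi^{-1}\operatorname{div}(\phi h\nabla p_f)-H_f\psi.\tag{4.1}$$
Near a regular streamline, let $\tau_f^+(x)$ be the remaining time until exit, and put $Y_f=\operatorname{grad}\tau_f^+$. Differentiating $H_f\tau_f^+=-1$ gives
$$\dot\tau_f(y)=\int_0^{\tau_f(y)}\langle Y_f,\dot H_f\rangle(\Phi_f^ty)\,dt.\tag{4.2}$$

Let $\mathcal L_Zm$ be the perturbation generated by pulling back along a vector field $Z$. If $Z=0$ on $\partial\Omega$, then this perturbation has $q_f=Zp_f$ and $\dot\tau=0$.

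**Proposition 1 (linearized uniqueness).** *Let $\mu$ be supported in $\overline D$, and assume that $\dot\tau_f(y)=0$ for all regular pairs. Then $\mu=\mathcal L_Zm$ for a smooth vector field $Z$ supported in $\overline D$.*

**Proof. First Step.** Differentiating (3.1) gives $\dot R(\tau_f(y),y)=0$. Hence (3.2) holds with $Ef=\dot H_f(y_0)$. The argument leading to (3.3) then gives $dq_f=0$ outside $D$.

Fix $x\in D$ and a flux $f$ with a visible saddle at $x$. Put $K=\nabla H_f(x)$. Consider those $k\in X$ for which the first and second derivatives of $p_k$ vanish at $x$. For small such $k$, Lemma 4(ii) gives
$$0=\dot\lambda(f+k)=\big\langle e,\big(\nabla\dot H_{f+k}-\nabla^2H_{f+k}[K^{-1}\dot H_{f+k}]\big)e\big\rangle\quad\text{at }x.\tag{4.3}$$
This is a polynomial of degree two in $k$, so each homogeneous part vanishes. The quadratic part gives
$$\nabla^3p_k\big(e,e,K^{-1}\dot H_k(x)\big)=0.$$
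Polarize this identity and use (2.2). We find that $\dot H_k(x)=0$ whenever the third derivatives of $p_k$ also vanish at $x$. For such $k$, the linear part of (4.3) reduces to $\nabla^2q_k(e,e)$. Writing $j_x^3$ for the derivatives of orders one to three, we have proved
$$j_x^3p_k=0\quad\Longrightarrow\quad dq_k(x)=0\ \text{ and }\ \nabla^2q_k(x)(e,e)=0.\tag{4.4}$$

**Second Step.** By Lemma 2(i), the jets $j_x^3p_k$ form a smooth vector bundle over $\Omega$. By (4.4),
$$dq_k(x)=E_x(j_x^3p_k),$$
where $E_x$ is linear, smooth in $x$, and zero outside $D$.

Choose a complex-valued $k$ for which $p_k$ has leading term $(\zeta\cdot x)^4$ at the base point. Differentiation gives $\nabla^2q_k=4\zeta\otimes E((\zeta\cdot x)^3)$ there. This matrix is symmetric, so it equals $c\,\zeta\otimes\zeta$. By (4.4), $c=0$ when $\zeta\cdot e\ne0$. By continuity in $\zeta$, the map $E$ annihilates all harmonic cubics. Thus it depends only on the 2-jet.

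The same calculation with leading term $(\zeta\cdot x)^3$ shows that $E(\zeta\otimes\zeta)$ is parallel to $\zeta$. Here we identify harmonic quadratics with their Hessians. In an orthonormal basis, the choice $\zeta=e_a+ie_b$ gives
$$E(e_a\otimes e_a-e_b\otimes e_b)=\alpha_{ab}e_a-\alpha_{ba}e_b.$$
By linearity, $\alpha_{ab}$ is independent of $b$; call it $Z_a$. Then $E(S)-SZ$ vanishes for trace-free diagonal $S$. Its value at $S=\zeta\otimes\zeta$ is purely imaginary and parallel to $\zeta=e_a+ie_b$, hence zero. Thus $E(S)=SZ$ for all trace-free symmetric $S$.

This identity determines $Z$ uniquely, so $Z$ is smooth and supported in $\overline D$. The form $d(q_k-Zp_k)$ now depends only on $dp_k$, and Lemma 5 shows that it vanishes.

After subtracting $\mathcal L_Zm$ from $\mu$, we have $\operatorname{div}(\dot\gamma\nabla p_k)=0$ for all $k$. As in the Sixth Step of Section 3, this gives $\dot\gamma=0$. Then $\dot H_f=-\psi H_f$, and $0=\dot\lambda=-\psi(x)\lambda$ at every visible saddle. Hence $\psi=0$. ∎

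Take slightly larger domains $D\Subset D_1\Subset D_2\Subset\Omega$ with the same properties as $D$. A *window* is a set of regular pairs which is the product of a closed ball in a finite-dimensional subspace of $X$ and a closed disc in $\Gamma$. Norms on a finite union of windows are sums of the norms on each. We set
$$\|\mu\|_j=\|h\|_{H^j(\Omega)}+\|\psi\|_{H^{j-1}(\Omega)}.$$

**Proposition 2 (key estimate).** *For $m\in\mathcal M$ there is a finite union $\mathcal K$ of windows with the following property. For each integer $j\ge2$ there are $C$ and $l$ such that*
$$\|\mu\|_j\le C\big(\|\dot\tau\|_{C^{j+1}(\mathcal K)}+\|\mu\|_{j-1}+\|\mu\|_{C^l(\overline\Omega\setminus D_1)}\big)\tag{4.5}$$
*for all smooth $\mu=(h,\psi)$ with $\operatorname{div}_gh=0$. For each $j$, the estimate is uniform for base media in a $C^\infty$-neighbourhood of $m$.*

**Proof.** We call a quantity *negligible* if it is bounded by the last two terms of (4.5). All fluxes below range over bounded subsets of finite-dimensional spaces, and we often omit the index $f$.

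**First Step: Rewriting (4.2).**

Let $Lw=\psi$ with $w|_{\partial\Omega}=0$. Put $b=\operatorname{grad}w$ and $r=q+Hw$. By (4.1) and $\operatorname{div}_gh=0$,
$$Lr=2\langle\operatorname{Hess}p,\nabla^gb\rangle+(\text{terms of order zero in $h$ and $b$}).$$
The norms $\|h\|_{H^{j-1}}$, $\|w\|_{H^j}$ and $\|q\|_{H^1}$ are negligible. Thus, for an interior parametrix $G$ of $L$,
$$r-2G\langle\operatorname{Hess}p,\nabla^gb\rangle\quad\text{is negligible in }H^{j+1}_{\rm loc}(\Omega).\tag{4.6}$$

Differentiating $\langle Y,H\rangle=-1$ shows that $[Y,H]=2(\operatorname{Hess}p)Y$. Therefore (4.2) becomes
$$\dot\tau_f(y)=\int_0^{\tau_f(y)}\big\{h(d\tau^+,dp)-2\operatorname{Hess}p(Y,b)+Yr\big\}\,dt-[Yw]_0^{\tau_f(y)}.\tag{4.7}$$
By elliptic regularity, $h$, $w$ and $q$ are negligible in $C^{j+3}(\overline\Omega\setminus D_2)$ if $l$ is large. Up to terms negligible in $C^{j+1}$, we may thus discard the endpoint term. We may also insert into the integral a cut-off $\chi\in C_0^\infty(\Omega)$ equal to one near $\overline{D_2}$.

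**Second Step: Averaging over fluxes.**

Suppose that the streamline of $f_0$ through $x_0\in\overline{D_2}$ is regular. There is a finite-dimensional space $V_0\ni f_0$ such that
$$V_0\ni f\longmapsto\vartheta=(\Phi_f^tx-x)/t$$
has rank $n$ for $(x,f)$ near $(x_0,f_0)$ and all times $t$ at which the streamline meets $\operatorname{supp}\chi$. At $t=0$, where $\vartheta=H_f(x)$, this follows from Lemma 2(i). For $t\ne0$, a non-zero covector applied to the variation of $\Phi_f^tx$ gives an integral of the type in Lemma 3. Compactness in $t$ provides a single $V_0$.

Let $y(x,f)$ be the entry point of the streamline through $x$. For a smooth weight $\alpha\ge0$ supported near $(x_0,f_0)$, put
$$N(x)=\int_{V_0}\alpha(x,f)\,\dot\tau_f(y(x,f))\,df.$$
Its $H^{j+1}$-norm is bounded by a multiple of the $C^{j+1}$-norm of $\dot\tau$ on a window.

Consider an operator $v\mapsto\iint a(x,f,t)\,v(\Phi_f^tx)\,dt\,df$ with a smooth amplitude compactly supported in the above region. After a partition of unity, use $\vartheta$ as $n$ of the coordinates in $V_0$ and integrate out the others. The symbol of the operator is then
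$$\iint\widetilde a(x,\vartheta,t)\,e^{it\vartheta\cdot\xi}\,d\vartheta\,dt,\qquad\widetilde a\in C_0^\infty.$$
The $\vartheta$-integral decreases rapidly in $t\xi$. Hence this is a classical symbol of order $-1$. Its principal part is $2\pi\int a(x,f,0)\,\delta(\xi\cdot H_f(x))\,df$, where $\delta$ is the Dirac measure.

We expand $r_f$, which is linear in $f$, in a basis of $V_0$. By (4.6) and (4.7), up to a term negligible in $H^{j+1}$, the function $N$ is a pseudodifferential operator of order $-1$ applied to $(h,b)$. Its principal symbol is
$$2\pi\int\alpha(x,f)\,\delta(\xi\cdot H_f(x))\,\ell_{x,\xi,f}\,df,$$
where, identifying vectors and covectors by $g$,
$$\ell_{x,\xi,f}(\hat h,\hat b)=\hat h(Y,H)-2\operatorname{Hess}p(Y,\hat b)+2\frac{\langle\xi,Y\rangle}{|\xi|^2}\operatorname{Hess}p(\xi,\hat b).\tag{4.8}$$
If $\xi\cdot H_{f_0}(x_0)=0$, then by concentrating and normalizing $\alpha$ we can make the symbol at $(x_0,\xi)$ arbitrarily close to $\ell_{x_0,\xi,f_0}$.

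**Third Step: Ellipticity.**

Fix $x_0\in\overline{D_2}$, $\xi\ne0$, a unit vector $e\perp\xi$ and a vector $\kappa\perp e$. Choose an embedded arc through $x_0$ with tangent $e$ and geodesic curvature $\kappa$ there, and with both ends crossing $\Gamma_0$ transversally. Apply Lemma 2(ii) with a speed $v\ge1$ which equals one near $x_0$.

We claim that $Y(x_0)\to-e$ when the speeds are chosen so that the remaining time $\int ds/v$ tends to zero and the exit speed tends to infinity.

Let $a$ be the eigenvalue of $\operatorname{Hess}p$ restricted to the normal space of the arc. The equation $Lp=0$ gives $(n-1)a=-dv/ds+O(v)$. Write a solution of the linearized flow as $J=cH+J^\perp$, with $c=0$ at $x_0$. If $\kappa(s)$ is the curvature along the arc, then
$$\frac d{dt}|J^\perp|=a|J^\perp|,\qquad\frac{dc}{dt}=2\langle\kappa(s),J^\perp\rangle.$$
Thus $|J^\perp|\le Cv^{-1/(n-1)}\le C$, and $c=O(\int ds/v)$ at the exit. There $d\tau^+$ is conormal to $\partial\Omega$ and has size $O(1/v)$. Since $d\tau^+(J)$ is constant along the arc, its value at $x_0$ tends to zero. Together with $\langle Y(x_0),e\rangle=-1$, this proves the claim.

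The Hessian at $x_0$ does not change in this limit, and $\operatorname{Hess}p(e,\cdot)=\kappa$ there. By Lemma 1, the functionals (4.8) of actual regular streamlines with $\xi\cdot H(x_0)=0$ therefore approximate
$$(\hat h,\hat b)\longmapsto-\hat h(e,e)+2\langle\kappa,\hat b\rangle.\tag{4.9}$$

We also have $\operatorname{div}_gh=0$, and $b$ is a gradient. At the level of principal symbols, these equations say that $\hat h\xi=0$ and $\hat b=\beta\xi$ for a scalar $\beta$. Suppose in addition that (4.9) vanishes for all $e$ and $\kappa$. Taking $\kappa=0$ gives $\hat h=0$. Taking $\kappa=\xi$ then gives $\beta=0$.

By compactness of the cosphere bundle over $\overline{D_2}$, finitely many of the operators $N$, together with these two differential equations, form an overdetermined elliptic system near $\overline{D_2}$. Its elliptic estimate bounds $\|(h,b)\|_{H^j(D_2)}$ by the right side of (4.5). Since $\psi=\phi^{-1}\operatorname{div}(\phi b)$, we obtain (4.5).

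The same windows and weights work for nearby media, and all symbols depend continuously on the medium. This proves the uniformity. ∎

## 5. Proof of Theorem 2

**First Step: Choice of the change of variables.**

Fix $m\in\mathcal M$, and let $m_1,m_2\in\mathcal M$ be near $m$. As in [8], we seek $F=\mathrm{id}+Z$ with
$$\operatorname{div}_{g_1}(F^*A_2-A_1)=0,\qquad Z|_{\partial\Omega}=0.\tag{5.1}$$
At $m_1=m_2=m$ and $Z=0$, the linearization is $Z\mapsto\operatorname{div}_g\mathcal L_ZA$. With zero Dirichlet data, it is an isomorphism from $C^{2,\alpha}$ onto $C^{\alpha}$, by Korn's inequality and Schauder theory. The implicit function theorem gives a small solution of (5.1), and $F$ is a diffeomorphism.

By elliptic regularity, $F$ is smooth and stays bounded in $C^\infty$ when $m_1,m_2$ do. Moreover, $F\to\mathrm{id}$ in $C^\infty$ as $m_1,m_2\to m$. Put $\mu=(h,\psi)=F^*m_2-m_1$ in the variables $(A,\log\phi)$.

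Take an intermediate domain $D\Subset D_0\Subset D_1$ of the same type as $D$. Outside $D_0$ we have $\mu=F^*m_0-m_0$, and so
$$h=\mathcal L_ZA+O(\|Z\|_{C^1})(|Z|+|\nabla Z|).$$
Korn's inequality gives $\|Z\|_{H^1(\Omega\setminus D_0)}\le C\|h\|_{L^2}$. In this region $Z=0$ also solves (5.1). Hence $Z$ solves a homogeneous linear elliptic system there, with zero data on $\partial\Omega$. For $m_1,m_2$ in a bounded subset of $C^\infty$, we obtain
$$\|Z\|_{C^l(\overline\Omega\setminus D_1)}+\|\mu\|_{C^l(\overline\Omega\setminus D_1)}\le C_l\|\mu\|_{L^2(\Omega)}\quad\text{for all }l.\tag{5.2}$$

**Second Step: A local Lipschitz estimate.**

We claim that there are a neighbourhood of $m$ in $\mathcal M$, a finite union $\mathcal K$ of windows, and constants $N$ and $C$ such that
$$\|\mu\|_{L^2(\Omega)}\le C\|\tau^{m_1}-\tau^{m_2}\|_{C^N(\mathcal K)}\tag{5.3}$$
for all $m_1,m_2$ in that neighbourhood.

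Choose increasing finite unions $\mathcal K_i$ of windows for $m$ which contain those of Proposition 2 and whose union is dense among the regular pairs. If the claim fails, there are $m_1^i,m_2^i\to m$ in $C^\infty$ with
$$\|\tau^{m_1^i}-\tau^{m_2^i}\|_{C^i(\mathcal K_i)}<\varepsilon_i/i,\qquad\varepsilon_i=\|\mu_i\|_{L^2}>0.$$

The travel times of $m_2^i$ are those of $m_1^i+\mu_i$, and $\mu_i\to0$ in $C^\infty$. For fixed $j$, Taylor's formula at $m_1^i$ and interpolation give, with some $l=l(j)$,
$$\|\tau^{m_2^i}-\tau^{m_1^i}-\dot\tau[\mu_i]\|_{C^j(\mathcal K_j)}\le C\|\mu_i\|_{C^{j+3}}^2\le C\varepsilon_i\|\mu_i\|_{H^l}=o(\varepsilon_i).$$
Thus $\dot\tau[\mu_i/\varepsilon_i]\to0$ in $C^j(\mathcal K_j)$ for every $j$.

Apply Proposition 2 at $m_1^i$, use (5.2), and absorb the lower order norm by interpolation. It follows that $\mu_i/\varepsilon_i$ is bounded in every Sobolev space. A subsequence converges in $C^\infty$ to $\widetilde\mu=(\widetilde h,\widetilde\psi)$, and
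$$\|\widetilde\mu\|_{L^2}=1,\qquad\operatorname{div}_g\widetilde h=0,\qquad\dot\tau[\widetilde\mu]=0\ \text{ on all regular pairs of }m.$$

By (5.2), we may also assume that $Z_i/\varepsilon_i\to\widetilde Z$ in $C^\infty(\overline\Omega\setminus D_1)$. Then $\widetilde Z=0$ on $\partial\Omega$, and $\widetilde\mu=\mathcal L_{\widetilde Z}m$ outside $D_1$. Extend $\widetilde Z$ smoothly to $\overline\Omega$. Apply Proposition 1, with $D_1$ in place of $D$, to $\widetilde\mu-\mathcal L_{\widetilde Z}m$.

We obtain $\widetilde\mu=\mathcal L_Zm$ for a field $Z$ vanishing on $\partial\Omega$. The equation $\operatorname{div}_g\mathcal L_ZA=0$ forces $Z=0$. This contradicts $\|\widetilde\mu\|_{L^2}=1$ and proves (5.3).

**Third Step: Interpolation and compactness.**

Let $V$ be the span of the fluxes occurring in $\mathcal K$; it is finite-dimensional. Since $\tau_{cf}=\tau_f/c$ for $c>0$, these fluxes can be scaled into the unit ball. Shrink the neighbourhood of $m$, and choose $T$ larger than all the resulting travel times. Then (2.1) gives
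$$\|\tau^{m_1}-\tau^{m_2}\|_{L^1(\mathcal K)}\le C\,d_{V,T}(m_1,m_2).$$
When $m_1,m_2$ range over a bounded subset of $C^\infty$, all derivatives of $\mu$, and of the travel times on $\mathcal K$, are bounded. Interpolation on both sides of (5.3) yields
$$\|F^*m_2-m_1\|_{C^l(\overline\Omega)}\le C_{l,\theta}\,d_{V,T}(m_1,m_2)^\theta\tag{5.4}$$
for every $l$ and $\theta<1$. The space $V$, the time $T$ and the neighbourhood do not depend on $l$ or $\theta$.

Now take any $(m,m')\in\mathcal A\times\mathcal A$. We distinguish two cases.

**Case 1: the data of $m$ and $m'$ differ for some $f\in X$.** Their travel times differ at a pair which is regular for both. For suitable $V$ and $T$, the quantity $d_{V,T}$ is then bounded below by a positive constant near $(m,m')$. Hence (1.4) holds there with $F=\mathrm{id}$.

**Case 2: their data agree for all $f\in X$.** Theorem 1 gives $F_0$ with $F_0^*m'=m$. For $(m_1,m_2)$ near $(m,m')$, apply (5.4) to $(m_1,F_0^*m_2)$. This gives (1.4) with the diffeomorphism $F_0\circ F$.

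The set $\mathcal A\times\mathcal A$ is compact in $C^\infty$, and $d_{V,T}$ increases with $V$ and $T$. We take a finite subcover, the sum of the corresponding spaces $V$, and the largest $T$. Theorem 2 follows. ∎

**Proof of the Corollary.** We repeat the last step on the compact set of media in $\mathcal A$ with scalar $\gamma$. In Case 2, the map $F_0$ is conformal for the Euclidean metric, hence analytic. It is the identity on an open set, so $F_0=\mathrm{id}$.

For $F=\mathrm{id}+Z$ from (5.1), let $S(Z)$ be the trace-free symmetric part of $\nabla Z$. Since $A_1$ and $A_2$ are scalar, the trace-free part of $h$ is $-2(A_2\circ F)S(Z)+O(|\nabla Z|^2)$. Integration by parts gives
$$\int_\Omega|S(Z)|^2dx=\frac12\int_\Omega|\nabla Z|^2dx+\Big(\frac12-\frac1n\Big)\int_\Omega(\operatorname{div}Z)^2dx,$$
with Euclidean norms. Thus $\|Z\|_{H^1}\le C\|h\|_{L^2}$ and $\|m_2-m_1\|_{L^2}\le C\|\mu\|_{L^2}$. Hence (5.4) holds with $F=\mathrm{id}$. The estimate for $H_f-H'_f$ follows from Schauder estimates for (1.1). ∎

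## 6. Closing remarks

**§6.1. The source of the stability.** Boundary pressures depend smoothly on the observation point whatever the medium does in $D$, so they retain very little information about interior oscillations. A travel time is an integral along a curve through $D$. Lemmas 1 and 2 allow that curve to be steered through any point, with any direction and curvature, from an arbitrarily small $\Gamma$. This is why Proposition 2 needs no geometric assumption. Stagnation points serve to remove the remaining kernel and to pass from nearby media to arbitrary ones.

**§6.2. What is not proved.** The space $V$, the time $T$ and the constants are obtained by compactness, and we have no explicit bounds for them. The data use all fluxes in the unit ball of $V$, so they form a finite-parameter family of experiments rather than finitely many. The Example shows that $\dim V=1$ is insufficient in general, but we do not know whether $\dim V$ can be bounded in terms of $n$ alone. Finally, the media are assumed to be smooth and known near $\partial\Omega$, and molecular diffusion is neglected.

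## References

[1] G. Alessandrini and K. Kim, Single-logarithmic stability for the Calderón problem with local data, arXiv:1202.5485.

[2] G. Bal and G. Uhlmann, Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions, Comm. Pure Appl. Math. 66 (2013).

[3] R. Brauchler, G. Böhm, C. Leven, P. Dietrich and M. Sauter, A laboratory study of tracer tomography, Hydrogeol. J. 21 (2013).

[4] A. L. Bukhgeim and M. V. Klibanov, Global uniqueness of a class of multidimensional inverse problems, Soviet Math. Dokl. 24 (1981), 244–247.

[5] P. Cannarsa, G. Floridia, F. Gölgeleyen and M. Yamamoto, Inverse coefficient problems for a transport equation by local Carleman estimate, Inverse Problems 35 (2019), 105013.

[6] P. Cannarsa, G. Floridia and M. Yamamoto, Carleman estimate with piecewise weight and applications to inverse problems for first-order transport equations, arXiv:2507.17675.

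[7] C. I. Cârstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, The anisotropic Calderón problem and its linearizations from local boundary measurements, arXiv:2612.32591.

[8] C. B. Croke, N. S. Dairbekov and V. A. Sharafutdinov, Local boundary rigidity of a compact Riemannian manifold with curvature bounded above, Trans. Amer. Math. Soc. 352 (2000).

[9] G. Floridia and H. Takase, Inverse problems for first-order hyperbolic equations with time-dependent coefficients, J. Differential Equations 305 (2021), 45–71.

[10] B. Frigyik, P. Stefanov and G. Uhlmann, The X-ray transform for a generic family of curves and weights, J. Geom. Anal. 18 (2008).

[11] P. Gaitan and H. Ouzzane, Inverse problem for a free transport equation using Carleman estimates, Appl. Anal. 93 (2014).

[12] F. Gölgeleyen and M. Yamamoto, Stability for some inverse problems for transport equations, SIAM J. Math. Anal. 48 (2016).

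[13] M. W. Hirsch, C. C. Pugh and M. Shub, Invariant Manifolds, Lecture Notes in Math. 583, Springer, 1977.

[14] P. Houston, C. J. Rourke and K. G. van der Zee, Linearisation of the travel time functional in porous media flows, arXiv:2111.15504.

[15] M. Lassas, T. Liimatainen and M. Salo, The Poisson embedding approach to the Calderón problem, Math. Ann. 377 (2020).

[16] P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, Comm. Pure Appl. Math. 9 (1956).

[17] B. Malgrange, Existence et approximation des solutions des équations aux dérivées partielles et des équations de convolution, Ann. Inst. Fourier 6 (1956).

[18] N. Mandache, Exponential instability in an inverse problem for the Schrödinger equation, Inverse Problems 17 (2001), 1435–1444.

[19] OpenAI, Smooth anisotropic uniqueness in the Calderón problem from one boundary patch, preprint, 2026, github.com/openai/math.

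[20] P. Stefanov and G. Uhlmann, Boundary rigidity and stability for generic simple metrics, J. Amer. Math. Soc. 18 (2005).

[21] J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, Ann. of Math. 125 (1987).

[22] D. W. Vasco and A. Datta-Gupta, Asymptotic solutions for solute transport: a formalism for tracer tomography, Water Resour. Res. 35 (1999).
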